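# Tilted algebras from cluster-tilted algebras: a short proof by lower sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertani-Økland, Oppermann and Wrålsen showed that the maximal tilted subalgebras of a cluster-tilted algebra correspond to homotopy classes of local slices. They also showed that all of them are obtained from one by "jumping trenches", each jump being a generalized 2-APR tilt. We give a short proof that covers finite and infinite type together. It identifies the homotopy classes with the lower sets of an explicit preorder, up to translation. A jump adds one minimal class to a lower set.

## 1. Known results and what is new

The problem is to find all tilted algebras $C$ whose relation extension $C\ltimes\operatorname{Ext}^2_C(DC,C)$ is a given cluster-tilted algebra $B$. Assem, Brüstle and Schiffler [ABS2] showed that these are the quotients of $B$ by annihilators of local slices.

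Bertani-Økland, Oppermann and Wrålsen [BOW] turned this into a classification and an algorithm. Their main result has three parts.

1. Two local slices have the same annihilator if and only if they are homotopic.
2. Jumping trenches reaches every homotopy class.
3. Each jump is a generalized 2-APR tilt, with an explicit effect on the quiver.

They first treat Dynkin type, where part 2 is stated as clear after Construction 3.15. They verify the tilting properties separately in §4. Infinite type needs a second definition of trenches, the chain of results 6.3–6.11, and a further case analysis.

Later proofs of transitivity use explicitly constructed reflections of slices: [ABS3] in tree type, and [ASS, Theorem 4.11] in all types. The latter uses both reflections and coreflections, and one reflection may cross several trenches. I know of no later simplification of the whole result.

**What is new.** We order the lifts of the summands of the cluster-tilting object by the rule "$x\preceq y$ if $\tau x$ precedes $y$". Part (a) of the Theorem below classifies homotopy classes by the lower sets of this preorder. This classification and the resulting proof are the contribution of this paper. Transitivity becomes the fact that a lower set can be enlarged one class at a time. The conditions for a 2-APR tilt follow from the definition of a lower set. No completion or reflection of slices is needed, and no complex has to be checked to be tilting.

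Section 3 proves the Theorem. Section 4 identifies our trenches with those of [BOW] and recovers their algorithm. No result of [BOW], [ABS3] or [ASS] is used, and the main theorem of [ABS2] is reproved along the way.

**Borrowed ideas.** The annihilator computation (3) is that of [ABS2, Lemma 18]. Counting the lifted summands between two slices appears in [ABS3]. Rigidity is applied to rightmost slices in [BOW, §6] and [ASS]. Describing iterated higher APR tilts by slices in a covering, by gradings, or by upper sets is familiar from [IO], [AO] and [To].

## 2. Setting and statement

Let $k$ be algebraically closed, and let $Q$ be a connected acyclic quiver with $n\ge2$ vertices. (For $n=1$ we have $B=k$ and nothing to prove.) Put
$$\mathcal D=D^b(\operatorname{mod}kQ),\qquad F=\tau^{-1}[1],\qquad \mathcal C=\mathcal D/F.$$
Fix a basic cluster-tilting object $T\in\mathcal C$ and let $B=\operatorname{End}_{\mathcal C}(T)$. We use right modules, so a map $T_a\to T_b$ between summands corresponds to an arrow or path from $b$ to $a$.

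Let $\mathcal T$ be the set of indecomposables of $\mathcal D$ that become summands of $T$ in $\mathcal C$. It consists of $n$ orbits of $F$. Rigidity of $T$ gives $\operatorname{Hom}_{\mathcal D}(x,\tau y)=0$ for $x,y\in\mathcal T$.

### Standard facts

We use the following background, which [BOW] also assumes.

**(S1) Layers** [Ha]. If $Q$ is Dynkin, the Auslander–Reiten quiver of $\mathcal D$ is one transjective component $\mathbb ZQ$, which we call its only *layer*. Otherwise it is a sequence of *layers*
$$\dots,\Gamma_0,\mathcal R_0,\Gamma_1,\mathcal R_1,\dots$$
Each $\Gamma_i\cong\mathbb ZQ$ is transjective, each $\mathcal R_i$ is a shift of the regular modules, and $F$ raises indices by one.

Write $x\le y$ if $x$ lies in an earlier layer than $y$, or both lie in one regular layer, or there is a path from $x$ to $y$ in a transjective layer. This preorder is invariant under $\tau$ and $F$, and $\tau x\le x$. A nonzero map $x\to y$ implies $x\le y$. Put ${\downarrow}Y=\{x: x\le y\text{ for some }y\in Y\}$.

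**(S2) Slices** [Ha]. A *slice* $\Sigma$ consists of one vertex from each $\tau$-orbit of a transjective layer, with vertices from neighbouring orbits joined by an arrow. One can identify $\mathcal D$ with $D^b(\operatorname{mod}H_\Sigma)$, where $H_\Sigma$ is hereditary and $\Sigma$ is its set of indecomposable injectives. Then ${\downarrow}\Sigma$ consists of the indecomposables $M[i]$ with $M$ a module and $i\le0$. Irreducible maps along a path in $\Sigma$ have nonzero composite.

**(S3) Lifts** [BMRRT, §1 and Theorem 3.3], [ABS1]. Let $H$ be hereditary. Every $F$-orbit of indecomposables in $D^b(\operatorname{mod}H)$ contains exactly one module or summand of $H[1]$. For modules $M,N$ we have $\operatorname{Hom}(M,F^iN)=0$ unless $i\in\{0,1\}$. A module $M$ is tilting if and only if it is cluster-tilting. In that case its endomorphism algebra in the cluster category is the relation extension of $C=\operatorname{End}_H(M)$, with $\operatorname{Hom}(M,FM)\cong\operatorname{Ext}^2_C(DC,C)$.

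Call a slice $\Sigma$ *legal* if $\Sigma\cap\tau\mathcal T=\emptyset$. Since $\tau^{-1}\Sigma$ is the set of summands of $H_\Sigma[1]$, this says that $T$ lifts to a tilting $H_\Sigma$-module $T_\Sigma$. Legal slices exist by [BMRRT, Theorem 3.3]. Each gives a grading of $B$ in degrees $0$ and $1$:
$$B=C_\Sigma\oplus E_\Sigma,\qquad C_\Sigma=\operatorname{End}_{\mathcal D}(T_\Sigma),\qquad E_\Sigma=\operatorname{Hom}_{\mathcal D}(T_\Sigma,FT_\Sigma).$$
The tilted algebra $C_\Sigma$ is connected, being derived equivalent to $kQ$.

**(S4) Local slices** [ABS2, Lemmas 16 and 17]. Local slices are defined in terms of the Auslander–Reiten quiver of $\operatorname{mod}B$ alone. They are exactly the images of the legal slices under $\operatorname{Hom}_{\mathcal C}(T,-)$. The lift is unique up to a power of $F$, because slices are connected and $\operatorname{Hom}_{\mathcal D}(\Sigma,F^i\Sigma)=0$ for $i\ne0$. We write $\operatorname{Ann}\Sigma$ for the annihilator of the image of $\Sigma$.

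### Definitions

A *maximal tilted subalgebra* is a tilted algebra $C$ with a decomposition $B=C\ltimes E$ as its relation extension. As in [BOW], we regard it as the quotient $B/E$. Thus two of them are equal when their ideals $E$ are equal.

There are two basic moves between legal slices.

- A *flip* replaces a source $z$ of the slice by $\tau^{-1}z$.
- A *passage* goes from $\Sigma\subset\Gamma_i$ to $\Sigma'\subset\Gamma_{i+1}$, where ${\downarrow}\Sigma$ contains all of $\mathcal T\cap\Gamma_i$ and ${\downarrow}\Sigma'$ contains none of $\mathcal T\cap\Gamma_{i+1}$.

*Homotopy* is the equivalence relation generated by flips and, if $T$ has no regular summand, by passages. Local slices are homotopic if they have homotopic lifts. This is the relation of [BOW, Definitions 3.10 and 6.1]. (Those definitions also relate slices on the same side of all summands; the proof of (a) shows that flips already connect these.)

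Let $\preceq$ be the preorder on $\mathcal T$ generated by
$$x\preceq y\quad\text{whenever}\quad\tau x\le y.$$
Its equivalence classes $X$ are the *cells*, and the sets $\tau X$ are the *trenches*. A *lower set* of a preordered set will mean a downward closed subset that is **neither empty nor everything**. For a legal slice put
$$J(\Sigma)=\mathcal T\cap{\downarrow}\Sigma.$$
A legal slice $\Sigma'$ is obtained from $\Sigma$ by *jumping* $\tau X$ if $J(\Sigma')=J(\Sigma)\sqcup X$. This says that $\tau X$ is the only trench crossed in moving from $\Sigma$ to $\Sigma'$.

Finally, let $C=C_0\oplus C_R$ be a decomposition of a tilted algebra into projective modules such that
$$\operatorname{Hom}_C(C_R,C_0)=0=\operatorname{Ext}^1_C(\nu C_R,C_0),$$
where $\nu=\tau[1]$. The *generalized 2-APR tilt* of $C$ at $C_0$ is $\operatorname{End}_{D^b(\operatorname{mod}C)}(FC_0\oplus C_R)$ [BOW, Definition 4.1].

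**Theorem.** *Let $B$ be a cluster-tilted algebra of any type.*

**(a)** *The map $\Sigma\mapsto J(\Sigma)$ is a bijection from homotopy classes of legal slices to lower sets of $(\mathcal T,\preceq)$.*

**(b)** *The maximal tilted subalgebras of $B$ are exactly the algebras $C_\Sigma=B/\operatorname{Ann}\Sigma$. Two local slices have the same annihilator if and only if they are homotopic. Hence maximal tilted subalgebras correspond bijectively to lower sets of $\mathcal T$ modulo $F$.*

**(c)** *A trench $\tau X$ can be jumped from $\Sigma$ if and only if $X$ is a minimal cell of $\mathcal T\setminus J(\Sigma)$. From any legal slice, every maximal tilted subalgebra is reached by finitely many jumps.*

**(d)** *The arrows of $B$ can be chosen, independently of $\Sigma$, so that $\operatorname{Ann}\Sigma$ is generated by the set $S_\Sigma$ of arrows factoring through $\operatorname{add}\tau^{-1}\Sigma$.*

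*If $\Sigma'$ is obtained from $\Sigma$ by jumping $\tau X$, then $T_\Sigma=U\oplus V$ and $T_{\Sigma'}=FU\oplus V$, where $FU=\bigoplus_{x\in X}x$. The algebra $C_{\Sigma'}$ is the generalized 2-APR tilt of $C_\Sigma$ at the projective corresponding to $U$, and*
$$S_{\Sigma'}=\bigl(S_\Sigma\setminus\{\text{arrows from }U\text{ to }V\}\bigr)\cup\{\text{arrows from }V\text{ to }U\}.$$

## 3. Proof of the Theorem

The slices of a transjective layer $\Gamma$ correspond to the lower sets $L$ of $(\Gamma,\le)$, by
$$L=\Gamma\cap{\downarrow}\Sigma,\qquad \Sigma=\partial L:=\{z\in L:\tau^{-1}z\notin L\}.$$
Indeed, two neighbouring $\tau$-orbits form a chain $\cdots\to\tau x\to\tau y\to x\to y\to\cdots$. Since $Q$ is connected, a lower set meets every orbit in a left half-line. A union of such half-lines is downward closed exactly when the ends of neighbouring half-lines are consecutive in their chain.

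The formula for $\partial L$ gives the key observation:
$$\Sigma\text{ is legal}\iff\text{for all }x\in\mathcal T,\quad \tau x\in{\downarrow}\Sigma\ \text{ implies }\ x\in{\downarrow}\Sigma.\tag{1}$$
If $\Sigma$ is legal and $T_1,\dots,T_n$ are the indecomposable summands of $T_\Sigma$, then (S2) gives
$$J(\Sigma)=\{F^iT_a: i\le0,\ 1\le a\le n\}.\tag{2}$$

### Proof of (a)

The set $J(\Sigma)$ is downward closed by (1), and it is nonempty and proper by (2). A flip adds to ${\downarrow}\Sigma$ one vertex of $\tau^{-1}\Sigma$, which is not in $\mathcal T$. A passage adds only regular elements of $\mathcal T$. So $J(\Sigma)$ depends only on the homotopy class.

*Injectivity.* Suppose $J(\Sigma)=J(\Sigma')$. First let both slices lie in one layer, with lower sets $L$ and $L'$. Every lower set $L''$ with $L\subseteq L''\subseteq L\cup L'$ gives a legal slice. Indeed, if $x\in\mathcal T$ and $\tau x\in L''$, then (1) gives
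$$x\in\mathcal T\cap(L\cup L')=\mathcal T\cap L\subseteq L''.$$
Add the finitely many vertices of $L'\setminus L$ to $L$ one at a time, always taking a minimal one. This is a sequence of flips from $\Sigma$ to $\partial(L\cup L')$. By symmetry there is also one from $\Sigma'$.

Now let $\Sigma\subset\Gamma_i$ and $\Sigma'\subset\Gamma_j$ with $i<j$. No element of $\mathcal T$ lies between them. In particular none lies in $\mathcal R_i$, so $T$ has no regular summand. Then every transjective layer meets $\mathcal T$. Hence $j=i+1$, and the slices differ by a passage.

*Surjectivity.* Let $J$ be a lower set of $\mathcal T$. Suppose a layer $\Gamma$ meets both $J$ and $\mathcal T\setminus J$. It is transjective, since a regular layer contains at most one cell. The set $J$ contains all elements of $\mathcal T$ in earlier layers and none in later layers. Put $L=\Gamma\cap{\downarrow}J$. For $x\in\mathcal T\cap\Gamma$ we have
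$$\tau x\in L\ \Longrightarrow\ x\in J\ \Longrightarrow\ x\in L\ \Longrightarrow\ \tau x\in L.$$
So $L$ is a lower set, $\partial L$ is legal by (1), and $J(\partial L)=J$.

If there is no such layer, the division between $J$ and $\mathcal T\setminus J$ falls between two consecutive layers. One of them is transjective and contains only finitely many elements of $\mathcal T$. Take a slice in it sufficiently far towards the other layer. ∎

### Proof of (b)

Let $\Sigma$ be legal and put $H=H_\Sigma$. Since $F(DH)=H[2]$, the graded $B$-module $\operatorname{Hom}_{\mathcal C}(T,DH)$ is concentrated in degree $0$, where it equals $\operatorname{Hom}_H(T_\Sigma,DH)$. So $E_\Sigma$ annihilates it. The algebra $C_\Sigma$ acts faithfully, because $T_\Sigma$ embeds in an injective module. Thus
$$\operatorname{Ann}\Sigma=E_\Sigma,\tag{3}$$
and $B/\operatorname{Ann}\Sigma=C_\Sigma$ is a maximal tilted subalgebra.

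Conversely, let $B=C\ltimes E$ be the relation extension of a tilted algebra $C=\operatorname{End}_{H'}(M)$. Apply (S3), (S4) and (3) to $M$ and the slice of injective $H'$-modules. They show that $E$ is the annihilator of a local slice of $\operatorname{mod}B$. By (S4) for $T$, this local slice comes from a legal slice of $\mathcal D$.

Now compare two legal slices. Write $T_\Sigma=\bigoplus T_a$ and $T_{\Sigma'}=\bigoplus F^{m_a}T_a$. Applying $F^{m_a}$ to a map $T_a\to F^dT_b$ shows that the two gradings of $\operatorname{Hom}_{\mathcal C}(T_a,T_b)$ have the same homogeneous elements $f$, with
$$\deg_{\Sigma'}f=\deg_\Sigma f+m_a-m_b.\tag{4}$$
If all $m_a$ are equal, then $E_\Sigma=E_{\Sigma'}$. Conversely, suppose $E_\Sigma=E_{\Sigma'}$. A nonzero map $T_a\to T_b$ of $\Sigma$-degree $0$ lies outside this ideal, so it has $\Sigma'$-degree $0$, and $m_a=m_b$. Since $C_\Sigma$ is connected, all $m_a$ are equal.

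By (2), all $m_a$ equal $m$ exactly when $J(\Sigma')=J(F^m\Sigma)$. By (a), this holds for some $m$ exactly when the two local slices are homotopic. ∎

### Proof of (c)

Put $J=J(\Sigma)$. By (2), the sets $F^{m+1}J\setminus F^mJ$ partition $\mathcal T$, and each contains one member of every $F$-orbit. Each is a union of cells, being a difference of lower sets. So a cell meets every $F$-orbit at most once, and in particular is finite.

For a cell $X$ outside $J$, the set $J\sqcup X$ is a lower set exactly when $X$ is minimal in $\mathcal T\setminus J$. The first assertion therefore follows from (a).

Let $\Sigma'$ be another legal slice. By (2), for large $m$ we have $J\subseteq F^mJ(\Sigma')$, with finite difference. Add the cells of this difference one at a time, always taking a minimal one. By (a) and (b), these jumps lead to $C_{\Sigma'}$. ∎

### Proof of (d)

Fix one legal slice. The radical of $B$ and its square are graded, so the arrows can be represented by homogeneous maps between summands of $T$. By (4), these maps are homogeneous for every legal $\Sigma$. Those of degree $1$ generate $E_\Sigma$.

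Put $H=H_\Sigma$. A projective resolution gives a triangle
$$P_1\to P_0\to T_\Sigma\to P_1[1].$$
Since $\operatorname{Hom}_{\mathcal D}(P_0,FT_\Sigma)=0$, every element of $E_\Sigma$ factors through $P_1[1]\in\operatorname{add}\tau^{-1}\Sigma$. Conversely, $\operatorname{Hom}_{\mathcal C}(H[1],DH)=0$, so every map factoring through $\operatorname{add}\tau^{-1}\Sigma$ lies in $\operatorname{Ann}\Sigma$. Hence $S_\Sigma$ is the set of arrows of degree $1$.

Suppose $J(\Sigma')=J(\Sigma)\sqcup X$. As $X$ meets each $F$-orbit at most once, (2) gives the stated decompositions $T_\Sigma=U\oplus V$ and $T_{\Sigma'}=FU\oplus V$. The lower set $F^{-1}J(\Sigma')$ contains all summands of $U$ and none of $V$. By the definition of $\preceq$,
$$\operatorname{Hom}_{\mathcal D}(V,U)=0,\qquad \operatorname{Hom}_{\mathcal D}(\nu V,U[1])=\operatorname{Hom}_{\mathcal D}(\tau V,U)=0.$$
The tilting equivalence $\mathcal D\simeq D^b(\operatorname{mod}C_\Sigma)$ sends $T_\Sigma$ to $C_\Sigma$ and commutes with $\nu$ and $F$. So these are the two conditions for a 2-APR tilt, and the tilt is $\operatorname{End}_{\mathcal D}(FU\oplus V)=C_{\Sigma'}$.

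Finally, by (4) the jump lowers the degree of maps $V\to U$ by one, raises that of maps $U\to V$ by one, and changes no other degrees. All degrees are $0$ or $1$, so the formula for $S_{\Sigma'}$ follows. ∎

## 4. The algorithm and the original definitions

The Theorem already gives an algorithm: start with any $J(\Sigma)$, add minimal cells in all possible ways, and update $S_\Sigma$ by (d). Stop when no new set of arrows appears. This terminates because $B$ has finitely many arrows, and it finds every maximal tilted subalgebra by (b) and (c). We now match it with the formulation in [BOW, §§5–6].

### Finding the next jumps

Consider the first layer that meets $\mathcal T\setminus J(\Sigma)$. If it is regular, it contains the only minimal cell, and a passage performs the jump.

Otherwise it is a transjective layer $\Gamma$. Either $\Sigma\subset\Gamma$, or $T$ has no regular summand and a passage moves $\Sigma$ into $\Gamma$. Now flip as long as possible. This stops, because only finitely many lower sets of $\Gamma$ contain a given lower set and omit a given vertex. Call a legal slice that admits no flip *rightmost*.

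For $x,y\in\mathcal T$, write $x\rightsquigarrow y$ if $\operatorname{Hom}_{\mathcal D}(x,y)\ne0$ or $\operatorname{Hom}_{\mathcal D}(\tau x,y)\ne0$. This implies $\tau x\le y$.

**Proposition.** *Let $\Sigma\subset\Gamma$ be rightmost and put $\Delta=\tau^{-2}\Sigma$. Then $\mathcal T\cap\Delta$ is a union of cells, and its minimal cells are exactly those whose trenches can be jumped from $\Sigma$. On $\mathcal T\cap\Delta$, the preorder $\preceq$ is generated by $\rightsquigarrow$.*

*Proof.* Since no flip is possible, every source of $\Delta$ lies in $\mathcal T$. Every vertex of $\Delta$ receives a nonzero map from a source, so by rigidity it is not in $\tau\mathcal T$. Thus $\Delta$ is legal.

By (1), no element of $\mathcal T\setminus J(\Sigma)$ lies in ${\downarrow}\tau\Delta$. This has two consequences. First, $\mathcal T\cap\Delta=J(\Delta)\setminus J(\Sigma)$. So this set is a union of cells and contains every $\preceq$-chain between two of its elements. Second, every element of $\mathcal T\setminus J(\Sigma)$ lies above a source of $\Delta$. Hence $\mathcal T\cap\Delta$ and $\mathcal T\setminus J(\Sigma)$ have the same minimal cells, and (c) applies.

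Let $x,y\in\mathcal T\cap\Delta$ with $\tau x\le y$. Then $x\le\tau^{-1}y$, while $x\not\le\tau y$ because both lie on one slice. So some $z\in\{y,\tau^{-1}y\}$ satisfies $x\le z$ and $x\not\le\tau z$. Any path from $x$ to $z$ then lies in the slice $\partial(\Gamma\cap{\downarrow}z)$. By (S2), $\operatorname{Hom}_{\mathcal D}(x,z)\neq0$, so $x\rightsquigarrow y$. ∎

For such a minimal cell $X$, put
$$\Sigma'=\partial\bigl(\Gamma\cap{\downarrow}(\Sigma\cup X)\bigr).$$
Since $J(\Sigma)\sqcup X$ is a lower set, (1) shows that $\Sigma'$ is legal and performs the jump. This is the slice chosen in [BOW, §6]. By (a), any other construction that crosses only $\tau X$ gives a homotopic slice.

### The cells are those of [BOW]

*General type.* Definition 6.2 of [BOW] takes the classes of the preorder generated by $\rightsquigarrow$ on the summands of $T_\Sigma$, and merges all regular summands into one class. (Its two conditions involving the translations of $\operatorname{mod}H_\Sigma$ together amount to $\operatorname{Hom}_{\mathcal D}(\tau x,y)\ne0$.)

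The summands of $T_\Sigma$ form $J(\Sigma)\setminus F^{-1}J(\Sigma)$, which is a union of our cells. The regular ones, if any, form a single cell. Each class of [BOW] lies in a cell, because $\rightsquigarrow$ implies $\preceq$. Conversely, any given cell is added on the way from $F^{-m}J(\Sigma)$ to $F^mJ(\Sigma)$ for large $m$. If it is transjective, the Proposition shows that it lies on a slice and is strongly connected under $\rightsquigarrow$. So the two definitions agree.

*Tree type.* In Dynkin type, [BOW, Definition 3.11] instead generates cells by the relation "$x$ and $y$ occur in one Auslander–Reiten triangle". This gives our transjective cells whenever $Q$ is a tree, possibly with multiple edges.

If $x,y$ occur in the triangle ending at $z$, then $\tau x\le\tau z\le y$, and symmetrically. So they lie in one cell.

Conversely, let $X$ be a cell on a slice $\Delta$. The layer is $\mathbb Z\Delta$, so for $x,y\in\Delta$ we have $\tau x\le y$ exactly when the geodesic from $x$ to $y$ in $\Delta$ uses at most one arrow backwards. Call such a geodesic a *step* if it meets $X$ exactly in its two ends. Subdividing geodesics shows that $X$ is strongly connected by steps.

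A step of length at least two lies on a simple cycle of steps. That cycle has no step of length one, since such an edge could be recrossed only by the reverse step. So each of its steps has at least as many forward as backward arrows. A closed walk in a tree has equally many of each. Hence every step is a single edge, or $x\to u\leftarrow y$, or $x\leftarrow u\to y$. In each case its ends occur in one Auslander–Reiten triangle.

### Reading off the initial set of arrows

Suppose $T_a$ or $T_b$ is transjective, as is always the case in Dynkin type. Then $\operatorname{Hom}_{\mathcal C}(T_a,T_b)$ is concentrated in one degree. Otherwise Serre duality,
$$\operatorname{Hom}_{\mathcal D}(T_a,FT_b)\cong D\operatorname{Hom}_{\mathcal D}(T_b,\tau^2T_a),$$
would give $T_a\le T_b\le\tau^2T_a$, which is impossible in $\mathbb ZQ$.

So an arrow $b\to a$ lies in $S_\Sigma$ exactly when *some* nonzero map $T_a\to T_b$ factors through a vertex of $\tau^{-1}\Sigma$. This is the test of [BOW, Theorem 3.5(b) and Step 4], and it completes the recovery of their algorithm.

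### Two points of formulation

Two statements in [BOW] must be read in the form proved above.

1. For two regular summands one must test the arrow itself, as in (d), rather than an arbitrary parallel map. In a tube of rank three, let $N\subset M$ have quasi-lengths one and two, and complete $N\oplus M$ to a tilting module. The inclusion is an arrow of degree $0$. Nevertheless $\operatorname{Hom}_{\mathcal D}(N,FM)\cong D\operatorname{Hom}(M,\tau^2N)\ne0$.

2. In Step 6 the cell must be minimal, as [BOW, §6] requires. It is not enough that it lies in $\tau^{-2}\Sigma$ and receives no degree-zero map from another cell. In type $D_5$, let the slice $\Delta$ of projectives be $x\to u\leftarrow v\leftarrow y$ together with $u\to w$. Take $T=x\oplus y\oplus w\oplus w/v\oplus w/u$ and $\Sigma=\tau^2\Delta$. The cell $\{x\}$ has both properties. But $y\prec x$, so its trench cannot be jumped alone.
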